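\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Burn}{Burn}
\newcommand{\ocB}{{\overline{\cB}}}
\newcommand{\oBurn}{{\overline{\Burn}}}

\begin{document}
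\title[Orbifold invariants without weak factorization]
{Birational invariants of orbifolds without weak factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the birational invariance of the Burnside class of an algebraic
orbifold, a theorem of Kresch and Tschinkel, by counting the orbits of a
$\G_m$-action in two ways. Weak factorization is not used.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.introduction}
Throughout, $k$ is a field of characteristic zero, and a variety is an
integral separated $k$-scheme of finite type.
Kontsevich and Tschinkel \cite{KT} record birational types in the
\emph{Burnside group}
$$
\Burn=\bigoplus_{n\ge 0}\Burn_n,
$$
where $\Burn_n$ has one free generator $[K]$ for each isomorphism class of
finitely generated extensions $K/k$ of transcendence degree $n$.
This is a graded $\Z[t]$-module, with $t[K]=[K(x)]$.
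The class of a smooth projective scheme is the sum of the classes of the
function fields of its components.
When $U$ is obtained from a smooth projective variety $X$ by removing a simple
normal crossing divisor with components $D_i$, one puts
\begin{equation}
\label{eqn.U}
[U]=\sum_I(-t)^{|I|}[D_I],\qquad D_I=\bigcap_{i\in I}D_i,\quad D_\emptyset=X.
\end{equation}

Kresch and Tschinkel \cite{Bbar} extended this formalism to \emph{orbifolds}:
irreducible Deligne-Mumford stacks, smooth, separated, and of finite type over
$k$, whose generic stabilizer is trivial.
An orbifold is \emph{quasiprojective} if its coarse moduli space is.
To such an orbifold $\cX$, of dimension $n$, they attach a class
$$
[\cX]\in\oBurn_n,
$$
which combines the classes \eqref{eqn.U} of the stabilizer strata of a suitable
model with their normal representations.
Their main theorem \cite[Thm.\ 4.1]{Bbar} says that $[\cX]$ is invariant under
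representable birational projective morphisms.

The proof in \cite{Bbar} is a reduction to smooth blow-ups, by the weak
factorization theorem \cite{AKMW} in its functorial version for stacks
\cite{AT}.
Weak factorization also underlies the basic properties of \eqref{eqn.U}.
It remains the tool in the later treatments \cite{BnG}, \cite{stacks},
\cite{survey}, and we know of no earlier proof that avoids it.

Here we prove the theorem directly.
A birational projective morphism gives rise to a smooth variety with a
$\G_m$-action, a \emph{birational cobordism}, whose source and sink present the
two orbifolds.
We attach a class to its set of nonconstant orbits, and compute this class by
sorting the orbits according to where they begin, and again according to where
they end.
The source and the sink contribute the classes to be compared.
Any other fixed component contributes equally to both counts, by an elementary
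identity for lattice vectors.
With trivial stabilizers, the same count shows that \eqref{eqn.U} is well
defined and additive.

The geometric inputs are resolution of singularities and standard facts on
torus actions, chiefly the Bia{\l}ynicki-Birula decomposition.
Our text is longer than the deduction from weak factorization in \cite{Bbar};
the simplification is that it replaces that theorem as well.
From the proof of weak factorization we keep only the opening construction,
which is given in full below.
There is no variation of geometric invariant theory quotients, no torification,
and no factorization of toric or toroidal maps.

Several ingredients are borrowed.
Birational cobordisms are due to W{\l}odarczyk \cite{W}, following Morelli
\cite{morelli}; ours is the one from \cite[\S 2]{AKMW}.
The comparison of the two sides of a fixed component is familiar from wall
crossing \cite{thaddeus}.
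Symbols are interpreted in terms of lattices and cones in \cite{KPT}.
Our lattice identity is an analogue of Bykovski\u{\i}'s theorem on relations
among unimodular symbols \cite{bykovskii}, with cones of all dimensions retained.
Its proof follows the method of induction on determinants of \cite{AR} and
\cite{bykovskii}; see also the elementary proof of Bykovski\u{\i}'s theorem in
\cite[\S 4]{CRR}.

Section \ref{sec.burnside} recalls the group $\oBurn_n$.
The lattice identity is established in Section \ref{sec.flips}, and the orbits
are counted in Section \ref{sec.cobordism}.
In Section \ref{sec.birat} we deduce the theorem of Kresch and Tschinkel
(Theorem \ref{thm.main}).

\section{Burnside groups}
\label{sec.burnside}
We begin with the definitions of \cite[\S 3]{Bbar}.

\begin{defi}
\label{def.oBurn}
The abelian group $\ocB_r$ is generated by symbols $[A,(a_1,\dots,a_r)]$,
where $A$ is a finite abelian group generated by the $a_i$.
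A symbol depends only on the isomorphism class of these data, and not on the
order of the $a_i$.
Multiplication by $t$ adjoins an entry $0$.
For $2\le j\le r$ we impose the relation
\begin{multline}
\label{eqn.B}
[A,(a_1,\dots,a_r)]=\sum_{\emptyset\ne I\subset\{1,\dots,j\}}(-t)^{|I|-1}\\
\cdot\big[A/\langle a_i-a_{i_0}\rangle_{i\in I},\,
\big(a_{i_0},(a_i-a_{i_0})_{i\le j,\,i\notin I},a_{j+1},\dots,a_r\big)\big],
\end{multline}
with $i_0$ any element of $I$.
We put $\ocB=\bigoplus_r\ocB_r$ and let $\oBurn_n$ be the part of degree $n$ of
$\Burn\otimes_{\Z[t]}\ocB$.
\end{defi}

The element $(K,\alpha)$ of \cite{Bbar} is written here as a product
$[K]\alpha$.
A faithful $r$-dimensional representation $N$ of a finite diagonalizable group
has a class $[N]\in\ocB_r$, formed from the character group and the weights.
Sending every symbol of length $r$ to $t^r$ respects \eqref{eqn.B}.
Hence multiplication by $[0,()]$ is a split injection
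$\Burn_n\to\oBurn_n$.

In the next statement, schemes are reduced, separated, and of finite type
over $k$, and are considered up to isomorphism.

\begin{prop}
\label{prop.additive}
There are classes $[Z]_d\in\Burn_d$, for all schemes $Z$ and natural numbers
$d\ge\dim Z$, such that
\begin{itemize}
\item $[Z]_d=[Z']_d+[Z\sm Z']_d$ for closed $Z'\subset Z$;
\item $[X]_d=t^{d-\dim X}[k(X)]$ for smooth projective varieties $X$.
\end{itemize}
\end{prop}

This is known as a consequence of weak factorization; compare \cite{KT},
\cite[\S 2]{Bbar}, and the ungraded version in \cite{LL}.
We prove it in Section \ref{sec.cobordism}, by induction on $\dim Z$.

By resolution of singularities, additivity expresses any $Z$ in terms of smooth
projective varieties of dimension $\le\dim Z$.
So the two properties imply
\begin{equation}
\label{eqn.torus}
[Z]_{d+1}=t[Z]_d,\qquad [Z\times\G_m]_{d+1}=-t[Z]_d.
\end{equation}
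Indeed, both formulas are additive in $Z$, and hold for smooth projective $Z$
because $\G_m=\bP^1\sm\{0,\infty\}$.
If the classes are known only for schemes of dimension $<n$, then
\eqref{eqn.torus} is valid in that range.
Finally, inclusion-exclusion shows that $[U]_{\dim U}$ is the class
\eqref{eqn.U}, which is therefore independent of the compactification.

\section{Symbols via flips}
\label{sec.flips}
In this section we extend the relation \eqref{eqn.B} to arbitrary weights.

Let $L$ be a lattice.
We consider finite unordered families $v=(v_i)_{i\in E}$ in $L$, and write
$v\sm I$ for $(v_i)_{i\notin I}$.
A \emph{frame} is a linearly independent family.
Its \emph{index} is the index of the subgroup that it generates in the
saturation of this subgroup, and it is \emph{unimodular} if the index is $1$.
Passing to a subfamily does not increase the index.

A \emph{flip} is a family which, up to scale, satisfies exactly one nontrivial
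linear relation $\sum w_iv_i=0$, and for which both sets
$$
E_+=\{i\,|\,w_i>0\},\qquad E_-=\{i\,|\,w_i<0\}
$$
are nonempty.
A flip lies in an open half-space: there are $c_i>0$ with $\sum w_ic_i=0$, and
$v_i\mapsto c_i$ extends to a linear form.
Given a function $\langle\,\cdot\,\rangle$ from frames to a $\Z[t]$-module, we
define, for a flip $v$,
\begin{equation}
\label{eqn.R}
R_\pm(v)=\sum_{\emptyset\ne I\subset E_\pm}(-t)^{|I|-1}\langle v\sm I\rangle,
\qquad R(v)=R_+(v)-R_-(v).
\end{equation}
The sign of $R(v)$ depends on the choice of relation.

\begin{lemm}
\label{lem.gale}
Suppose that $R$ vanishes on flips of rank $<r$.
Let $v$ be a family of $r+2$ vectors, of rank $r$, in an open half-space.
Then, for suitable signs,
$$
\sum_j\pm R(v\sm j)=0,
$$
where the sum is over those $j$ for which $v\sm j$ has rank $r$.
\end{lemm}

\begin{proof}
We use the Gale diagram of $v$.
Let $P$ be the plane of real linear relations among the $v_i$, let
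$g_i\in P^*$ be the $i$th coefficient, and fix an isomorphism $P^*\cong\R^2$.
Call $J\subset E$ \emph{radial} if the convex cone generated by
$(g_j)_{j\in J}$ is a ray $\R_{\ge0}\,g$, with $g\ne 0$.
Then the relations of $v\sm J$ are the multiples of
$$
\sum_i\det(g,g_i)\,v_i=0.
$$
Both signs occur, since $v$ lies in an open half-space.
Thus $v\sm J$ is a flip, of rank $r+1-|J|$.
With this choice of relation we claim that
$$
\sum_{J\text{ radial}}(-t)^{|J|-1}R(v\sm J)=0.
$$
Expanding by \eqref{eqn.R}, we get terms
$\pm(-t)^{|K|-2}\langle v\sm K\rangle$, where $K=J\sqcup I$.
A set $K$ occurs if and only if $(g_i)_{i\in K}$ generates a two-dimensional
cone containing no line.
It then occurs exactly twice, with opposite signs: $J$ has to consist of all
$i\in K$ for which $g_i$ lies on a chosen boundary ray, origin included.
This proves the claim.
The terms with $|J|\ge2$ vanish by hypothesis, and $\{j\}$ is radial precisely
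when $v\sm j$ has rank $r$.
\end{proof}

Now let $L$ be the cocharacter lattice of a split torus $T$, and let
$H\subset T$ be a finite subgroup scheme.
A unimodular frame $v$ embeds $\G_m^E$ in $T$.
We define
\begin{equation}
\label{eqn.unimodular}
\langle v\rangle\in\ocB_{|E|}
\end{equation}
to be the class of the representation of $H\cap\G_m^E$ on $\A^E$.

Let $v=(v_1,\dots,v_r)$ be unimodular, with weights $a_1$, $\dots$, $a_r$, and
let $u=v_1+\dots+v_j$.
Replacing $v_{i_0}$ by $u$, for some $i_0\le j$, changes $a_i$ into
$a_i-a_{i_0}$ for the other $i\le j$, and preserves the remaining weights.
Deleting a vector divides the character group by the corresponding weight.
Therefore \eqref{eqn.B} says exactly that
\begin{equation}
\label{eqn.star}
R(v,u)=0.
\end{equation}
This holds trivially for $j=1$ as well.

\begin{prop}
\label{prop.flips}
The function \eqref{eqn.unimodular} has a unique extension to all frames such
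that $R(v)=0$ for every flip $v$.
\end{prop}

\begin{proof}
For each frame $b$ of index $h>1$ choose a \emph{pivot}: a nonzero lattice
vector $u=\sum u_ib_i$ with $0\le u_i<1$.
The equation $R(b,u)=0$ reads
\begin{equation}
\label{eqn.recursion}
\langle b\rangle=\sum_{\emptyset\ne I\subset\{i\,|\,u_i>0\}}
(-t)^{|I|-1}\langle b\sm I,u\rangle.
\end{equation}
The frame $(b\sm I,u)$ has index at most $u_ih<h$, for $i\in I$.
This gives uniqueness, and we take \eqref{eqn.recursion} as a recursive
definition.

The \emph{height} of a flip is the largest index of a frame obtained by deleting
one of its vectors.
We show $R(v)=0$ by induction on the rank $r$ and, for given $r$, on the height
$h$.

If $h=1$, then by Cramer's rule the relation has the form
$$
\sum_{i\in E_+}v_i=\sum_{i\in E_-}v_i.
$$
Call this vector $u$.
Lemma \ref{lem.gale}, applied to $(v,u)$, expresses $R(v)$ as a signed sum of the
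$R(v\sm j,u)$ with $j\in E_+\cup E_-$.
These vanish by \eqref{eqn.star}.

Let $h>1$.
Choose a real linear form, positive on $v$ and nonzero on $L\sm\{0\}$.
For $0\ne x\in L$, let $\bar x$ denote whichever of $\pm x$ is positive.
Let $b$ be any frame of $r$ positive vectors, of index $h$.
For nonzero lattice vectors $x=\sum x_ib_i$ and $y=\sum y_ib_i$,
Lemma \ref{lem.gale} gives
\begin{equation}
\label{eqn.compare}
R(b,\bar x)=\pm R(b,\bar y)+
\sum_{i:\,(x_i,y_i)\ne(0,0)}\pm R(b\sm i,\bar x,\bar y).
\end{equation}
The frames of rank $r$ in $(b\sm i,\bar x,\bar y)$ have as indices the nonzero
numbers among
\begin{equation}
\label{eqn.indices}
h|x_i|,\qquad h|y_i|,\qquad h|x_iy_j-x_jy_i|\quad(j\ne i).
\end{equation}
Call $y$ \emph{short} for $b$ if $|y_i|<1$ for all $i$, and call $x$ and $y$
\emph{aligned} if $x_iy_i\ge0$ for all $i$.
If $x$ and $y$ are aligned, $y$ is short, and all $|x_i|\le1$, then
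\begin{equation}
\label{eqn.minor}
|x_iy_j-x_jy_i|<1\qquad\text{for all $i$, $j$},
\end{equation}
because the two products lie in $(-1,1)$ and do not have opposite signs.
The inequality \eqref{eqn.minor} also holds when $x$ is short and $y=x+b_l$ for
some $l$.

We claim that $R(b,\bar x)=0$ for every short $x$.
For short $x$ and $y$ satisfying \eqref{eqn.minor}, the numbers
\eqref{eqn.indices} are less than $h$, so that
$R(b,\bar x)=\pm R(b,\bar y)$ by induction.
Adding $b_l$ to $x$, successively for each $l$ with $x_l<0$, we pass through
short vectors to one that is aligned with the pivot $u$ of $b$.
Since $R(b,u)=0$ by definition, the claim follows.

Finally, write $v=(b,x)$ with $b$ of index $h$; then all $|x_i|\le1$.
Subtract from the pivot $u$ those $b_i$ for which $x_i<0<u_i$.
The result is a short vector $y$, aligned with $x$.
We check that the right side of \eqref{eqn.compare} vanishes.
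The first term is zero by the claim.
In \eqref{eqn.indices}, all numbers other than $h|x_i|$ are less than $h$.
So if $|x_i|<1$, the $i$th summand is zero by induction.
If $|x_i|=1$, then $(b\sm i,x)$ is a positive frame of index $h$ for which $y$ is
short, by Cramer's rule, and the claim applies again.
\end{proof}

\begin{exam}
Let $H\subset\G_m^2$ have character group $A$ and weights $a_1$, $a_2$.
The frame $(e_1,e_1+2e_2)$ has index $2$ and pivot $e_1+e_2$.
Its symbol is
$$
[A,(a_1-a_2,a_2)]+[A,(2a_1-a_2,a_2-a_1)]-t[A/\langle a_1-a_2\rangle,(a_1)].
$$
\end{exam}

We will use the extension in the following setting.
Given subgroup schemes $\Sigma\subset\Delta\subset\G_m^E$ with $\Delta/\Sigma$
finite, take
\begin{equation}
\label{eqn.TH}
T=\G_m^E/\Sigma,\qquad H=\Delta/\Sigma,
\end{equation}
and let $v_i\in L$ be the image of the $i$th coordinate cocharacter.
When $\Sigma$ is finite, $v$ is a frame, and we put
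$$
\beta_E(\Delta,\Sigma)=\langle v\rangle\in\ocB_{|E|}.
$$
When $\Sigma$ is a copy of $\G_m$, embedded with weights $w_i$, the only relation
among the $v_i$, up to scale, is $\sum w_iv_i=0$.
In this case we use the notation $E_\pm$ and $R_\pm(v)$ even if one of $E_\pm$ is
empty.

\begin{lemm}
\label{lem.beta}
\emph{(i)} If $\Sigma$ is finite, then adjoining to $E$ a coordinate that is
trivial on $\Delta$ multiplies $\beta_E(\Delta,\Sigma)$ by $t$.

\emph{(ii)} If $\Sigma\cong\G_m$ and $\emptyset\ne I\subset E_\pm$, then
$$
\beta_{E\sm I}(\Delta\cap\G_m^{E\sm I},\Sigma\cap\G_m^{E\sm I})
=\langle v\sm I\rangle.
$$
\end{lemm}

\begin{proof}
By \eqref{eqn.recursion}, two functions on frames for which $R$ vanishes
identically are equal as soon as they agree on unimodular frames.
For (i), apply this to $t\langle b\rangle$ and $\langle b,e\rangle$, the latter
formed for $H\times1\subset T\times\G_m$, with $e$ the new coordinate
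cocharacter.
For the same reason, the symbol of a frame in a subtorus $T'\subset T$ may be
computed using $H\cap T'\subset T'$.
For (ii), take $T'$ to be the image of $\G_m^{E\sm I}$.
Since $\Sigma\subset\Delta$, the group $H\cap T'$ is the image of
$\Delta\cap\G_m^{E\sm I}$.
\end{proof}

\section{Cobordisms and the proof of Proposition \ref{prop.additive}}
\label{sec.cobordism}
In this section we carry out the count of orbits.
We quote the following results.
\begin{itemize}
\item[(a)] Every variety has a projective resolution of singularities which is an
isomorphism over the smooth locus and is functorial for smooth morphisms.
It is thus equivariant for actions of algebraic groups, and applies to
Deligne-Mumford stacks \cite{BM}, \cite[Chap.\ 3]{kollar}.
\item[(b)] A variety with an action of a split torus $\Gamma$ has a dense
invariant open subset of the form $Z\times\Gamma/\Delta$, where $\Gamma$ acts
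trivially on the variety $Z$ \cite[Prop.\ 4.10]{thomason}.
\item[(c)] The fixed locus of a diagonalizable group acting on a smooth variety
is smooth, with tangent spaces the invariant parts of the ambient tangent spaces
\cite[Chap.\ 13]{milne}.
The tangent representation is locally constant along the fixed locus, and is
faithful if the action is generically free.
\item[(d)] Let $\G_m$ act on a smooth quasiprojective variety, and let $F$ be a
component of the fixed locus.
The points $x$ with $\lim_{s\to0}s^{\pm1}x\in F$ form a smooth locally closed
subvariety $F^\pm$.
Zariski locally on $F$, the limit map $\pi_\pm\colon F^\pm\to F$ is
equivariantly a trivial bundle, whose fiber is the part of the tangent
representation with weights of sign $\pm$
\cite{BB}, \cite{hesselink}, \cite[Thm.\ 13.47]{milne}.
\end{itemize}

We call a $\Gamma$-variety $Z\times\Gamma/\Delta$ as in (b) a \emph{cell}.
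By Noetherian induction, every invariant locally closed set has a finite
partition into cells, and any two such partitions have a common refinement.
The invariant subvarieties of $Z\times\Gamma/\Delta$ are the cells
$Z'\times\Gamma/\Delta$, with $Z'\subset Z$.

Fix $n$, and suppose that Proposition \ref{prop.additive} is known for schemes of
dimension $<n$.
Let $G$ be a split torus, possibly trivial.
By a \emph{presentation} we mean a smooth variety $V$ of dimension $n+\dim G$,
with a generically free $G$-action that has finite stabilizers and admits a
linearized ample line bundle.
Let $C\subsetneq V$ be closed and invariant.
For a cell $Z\times G/H\subset C$, let $N$ be the nontrivial part of the
representation of $H$ on the tangent spaces of $V$ along the cell.
We have $\dim Z<n$ and, by (c), $\dim Z\le n-\dim N$.
Summing over a partition of $C$ into cells, we define
\begin{equation}
\label{eqn.c}
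c(C,V)=\sum\,[Z]_{n-\dim N}\,[N]\in\oBurn_n.
\end{equation}
By additivity, this does not depend on the partition.

\begin{prop}
\label{prop.count}
Assume Proposition \ref{prop.additive} for schemes of dimension $<n$.
Let $f\colon W\to V$ be a proper birational $G$-equivariant morphism of
presentations.
Then, for closed invariant $C\subsetneq V$,
$$
c(f^{-1}(C),W)=c(C,V).
$$
\end{prop}

\begin{proof}
\emph{Step 1: the cobordism.}
Take a linearized ample line bundle $\cL$ on $W$ such that
$\bigoplus_{d\ge 0} f_*\cL^{d}$ is generated by $\cF=f_*\cL$.
The sheaf $\cF$ is torsion-free of rank one, and its dual is invertible because
$V$ is smooth.
So $\cI=\cF\otimes\cF^\vee\subset\cO_V$ is an invariant ideal, and its blow-up is
$W$.

Let $S=\G_m$ act on $\bP^1$ by scaling the coordinate $z$, and put
$\Gamma=G\times S$.
Blow up $V\times\bP^1$ along the subscheme of $V\times\{0\}$ defined by $\cI$.
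Locally over $V$, the proper transform of $V\times\{0\}$ is given by $z/g=0$ in
the charts
$$
\Spec\,\cO_V[\cI/g][z/g],\qquad 0\ne g\in\cI.
$$
These are products of charts of $W$ with $\A^1$.
Thus the proper transform is $W$, and it lies in the smooth locus.
Resolving singularities by (a), we obtain a smooth variety $B$, projective over
$V$, of dimension $n+\dim\Gamma$, with a generically free $\Gamma$-action.
The $S$-orbits lie in fibers over $V$, so they have limits in both directions.

The fixed locus $B^S$ has among its components the divisor $W$, with positive
normal weight, and the divisor $V=V\times\{\infty\}$, with negative normal weight.
Over a dense open $U\subset V$ the variety $B$ is $U\times\bP^1$.
For any other component $F$ of $B^S$, therefore, both $F^+$ and $F^-$ lie over
$V\sm U$ and have dimension $<\dim B$.
By (d), weights of both signs occur along such an $F$.

\emph{Step 2: the class of a set of orbits.}
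Let $B_C$ be the preimage of $C$ in $B$, and put $B^\circ=B_C\sm B^S$.
The stabilizer in $\Gamma$ of a point over $x\in V$ is contained in
$G_x\times S$, so it is finite for points of $B^\circ$.
For a cell $Z\times\Gamma/\Delta\subset B^\circ$, the nontrivial weights of
$\Delta$ on the tangent spaces of $B$ give an embedding $\Delta\subset\G_m^E$.
Again $\dim Z<n$ and $\dim Z\le n-|E|$.
We put
$$
\mu(Z\times\Gamma/\Delta)=[Z]_{n-|E|}\,\beta_E(\Delta,\Delta\cap S)\in\oBurn_n.
$$
As with \eqref{eqn.c}, summation over cells extends $\mu$ to an additive function
on invariant locally closed subsets of $B^\circ$.
By Lemma \ref{lem.beta}(i) and \eqref{eqn.torus}, the formula remains valid if
some of the trivial tangent weights are included in $E$.

\emph{Step 3: the orbits with a limit in a given cell.}
Every component $F$ of $B^S$ is $G$-invariant, and the maps $\pi_\pm$ are
$G$-equivariant.
Let $Q=Z\times G/G_0$ be a cell in $F\cap B_C$, and put
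$$
Q^\pm=\pi_\pm^{-1}(Q)\sm Q\subset B^\circ.
$$
The stabilizer along $Q$ is $\Delta=G_0\times S$, with $G_0$ finite.
Its nontrivial tangent weights give an embedding $\Delta\subset\G_m^E$.
Form $v$ as in \eqref{eqn.TH}, with $\Sigma=S$.
We claim that, after $Z$ is replaced by a dense open subset,
\begin{equation}
\label{eqn.local}
\mu(Q^\pm)=[Z]_{n+1-|E|}\,R_\pm(v).
\end{equation}
Here $\dim Z\le n+1-|E|$ by (c), and $\dim Z<n$ because $Q$ has codimension at
least $2$ in $B$, by Step 1.

Identify $Z$ with $Z\times\{1\}\subset Q$.
By (d), the generic fiber of $\pi_\pm^{-1}(Z)\to Z$ is the spectrum of a
polynomial ring whose variables have $S$-weights of one sign.
The group $\Delta$ acts on this ring and preserves the ideal $\mathfrak m$ of the
origin.
Lift a basis of $\Delta$-eigenvectors of $\mathfrak m/\mathfrak m^2$ to
eigenvectors in $\mathfrak m$.
By the graded Nakayama lemma, these form a system of coordinates.
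After shrinking $Z$ we thus have
$$
\pi_\pm^{-1}(Z)\cong Z\times\A^{E_\pm},\qquad
\pi_\pm^{-1}(Q)\cong Z\times\big((G\times\A^{E_\pm})/G_0\big),
$$
equivariantly for $\Delta$ and for $\Gamma$, respectively.

Partition $Q^\pm$ according to the nonempty set $I\subset E_\pm$ of nonvanishing
coordinates.
The part indexed by $I$ is the product of $Z$ with the split torus
$(G\times\G_m^I)/G_0$, of dimension $\dim\Gamma+|I|-1$.
The group $\Gamma$ acts on this torus by translations, through a homomorphism with
finite kernel $\Delta_I=\Delta\cap\G_m^{E\sm I}$.
Since a subtorus is a direct factor, this part is a cell
$$
(Z\times\G_m^{|I|-1})\times\Gamma/\Delta_I.
$$
Its closure contains $Q$ and is fixed by $\Delta_I$.
By (c), the nontrivial tangent weights of $\Delta_I$ along it are the nontrivial
coordinates of $\Delta_I\subset\G_m^{E\sm I}$.
By \eqref{eqn.torus} and Lemma \ref{lem.beta}(ii), the value of $\mu$ on this cell
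is
\begin{multline*}
[Z\times\G_m^{|I|-1}]_{n-|E|+|I|}\,\beta_{E\sm I}(\Delta_I,\Delta_I\cap S)\\
=[Z]_{n+1-|E|}\,(-t)^{|I|-1}\langle v\sm I\rangle.
\end{multline*}
Summing over $I$, we get \eqref{eqn.local}.

\emph{Step 4: the two counts.}
By Noetherian induction, partition $B^S\cap B_C$ into cells $Q$ satisfying
\eqref{eqn.local}.
The sets $Q^+$ partition $B^\circ$, and so do the sets $Q^-$.
Hence
\begin{equation}
\label{eqn.twice}
\sum_Q\big(\mu(Q^+)-\mu(Q^-)\big)=0.
\end{equation}
If $Q$ lies in neither $W$ nor $V$, then $v$ is a flip, by Step 1, and the summand
vanishes by Proposition \ref{prop.flips}.
If $Q\subset W$, then $E_-$ is empty and $E_+$ consists of the normal direction
$e$.
So $S$ is the $e$th factor of $\G_m^E$, the frame $v\sm e$ is unimodular, and
$$
R_+(v)=\langle v\sm e\rangle=[N],\qquad R_-(v)=0,
$$
where $N$ is the nontrivial part of the representation of $G_0$ on the tangent
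spaces of $W$, of dimension $|E|-1$.
Thus the cells in $W$ contribute $c(f^{-1}(C),W)$ to \eqref{eqn.twice}.
In the same way, those in $V$ contribute $-c(C,V)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.additive}]
We start with $[\emptyset]_d=0$.
Suppose the classes have been defined in dimension $<n$, and let
$\dim Z\le n\le d$.
Choose a smooth quasiprojective open $U\subset Z$, empty or of pure dimension $n$,
with $\dim(Z\sm U)<n$.
Embed $U$ as a dense open subset of a smooth projective scheme $X$, with
components $X_i$, and set
$$
[Z]_d=t^{d-n}\sum_i[k(X_i)]-[X\sm U]_d+[Z\sm U]_d.
$$
By (a), any two choices of $X$ are dominated by a third.
For a morphism $X'\to X$ of compactifications of $U$, the preimage of $X\sm U$ is
$X'\sm U$.
Proposition \ref{prop.count}, applied componentwise with trivial $G$, gives
$$
[X'\sm U]_n=[X\sm U]_n
$$
in $\oBurn_n$, and hence in $\Burn_n$.
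So the definition is independent of $X$.
By additivity in dimension $<n$, it is unchanged when $U$ is replaced by a dense
open subset, and so it is independent of $U$.
It extends the previous definition and has the required value on smooth projective
varieties.
Given closed $Z'\subset Z$, choose $U$ so that each of its components is contained
in $Z'$ or disjoint from $Z'$.
Then additivity for $Z$ follows from additivity for $Z\sm U$.
\end{proof}

From now on, Proposition \ref{prop.count} is available for all $n$, and
\eqref{eqn.c} defines an additive function of arbitrary invariant locally closed
subsets $C\subset V$.

\section{Birational invariance for orbifolds}
\label{sec.birat}
An orbifold $\cY$ is \emph{divisorial} if it carries line bundles
$\cL_1$, $\dots$, $\cL_\ell$ whose classifying morphism $\cY\to B\G_m^\ell$ is
representable.
By a \emph{divisorial model} of a quasiprojective orbifold $\cX$ we mean a
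divisorial quasiprojective orbifold $\cY$ with a representable birational
projective morphism to $\cX$.
Divisorialification \cite{bergh}, \cite[Thm.\ A]{berghrydh} supplies such a model,
by blowing up smooth centers.
This is needed for the definition of $[\cX]$, and plays no part in the proof of
invariance.

\begin{theo}[{\cite[Thm.\ 4.1]{Bbar}}]
\label{thm.main}
Let $\cX$ be a quasiprojective orbifold of dimension $n$ over a field $k$ of
characteristic zero, and let $\cY$ be a divisorial model of $\cX$.
Let $\cY_\alpha$ run over the irreducible components of the strata on which the
geometric stabilizer has a fixed isomorphism type.
Denote by $Y_\alpha$ the coarse moduli space of $\cY_\alpha$, with class
$[Y_\alpha]$ as in \eqref{eqn.U}, and by $N_\alpha$ the normal representation of
the stabilizer at the geometric generic point of $\cY_\alpha$.
Then
\begin{equation}
\label{eqn.class}
[\cX]=\sum_\alpha[Y_\alpha]\,[N_\alpha]\in\oBurn_n
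\end{equation}
is independent of $\cY$, and $[\cX']=[\cX]$ for every representable birational
projective morphism $\cX'\to\cX$ of quasiprojective orbifolds.
\end{theo}

\begin{proof}
A divisorial model of $\cX'$ is also one of $\cX$, so it is enough to prove
independence of $\cY$.
Given two models, apply (a) to the closure of a common dense open substack in their
fiber product over $\cX$.
The resulting orbifold is quasiprojective, since a projective morphism of separated
Deligne-Mumford stacks induces a projective morphism of coarse moduli spaces
\cite[Lemma 2.2]{stacks}.
It is divisorial, being representable over a divisorial orbifold.
So we need only compare models related by a representable birational projective
morphism $\cZ\to\cY$.

Let $G=\G_m^\ell$, and let $V\to\cY$ be the $G$-torsor associated with
$\cL_1$, $\dots$, $\cL_\ell$.
Then $V$ is a smooth irreducible algebraic space, and $\cY=[V/G]$.
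\'Etale locally over its coarse moduli space $Y$, the stack $\cY$ is the quotient
of an affine scheme by a finite group, and $V$ is then the quotient of an affine
scheme by a free action of this group.
Hence $V\to Y$ is affine.
An ample line bundle on $Y$ pulls back to a linearized ample line bundle on $V$, so
$V$ is a presentation.
The same applies to $W=V\times_\cY\cZ$, and $f\colon W\to V$ is proper, birational,
and equivariant.

We claim that the sum \eqref{eqn.class} equals $c(V,V)$.
Let $V_H\subset V$ be the locus with stabilizer exactly $H$.
It is open in the fixed locus $V^H$, and nonempty for only finitely many $H$.
For distinct $H$ and $H'$ of the same order, $V^H$ does not meet $V_{H'}$.
So the preimages $V_\alpha$ of the $\cY_\alpha$ are the components of the various
$V_H$.
By (c), $V_\alpha$ is smooth, and $N_\alpha$ is the nontrivial part of the tangent
representation of $H$.
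The map $V_\alpha\to Y_\alpha$ is a $G/H$-torsor, so a partition of $V_\alpha$ into
cells $Z\times G/H$ induces a partition of $Y_\alpha$ into the varieties $Z$.
Since $\dim Y_\alpha=n-\dim N_\alpha$, Proposition \ref{prop.additive} gives
$$
c(V_\alpha,V)=[Y_\alpha]\,[N_\alpha],
$$
and the claim follows.
Likewise, the sum for $\cZ$ equals $c(W,W)$.

Choose a closed invariant $C\subsetneq V$ over whose complement $f$ is an
isomorphism.
By Proposition \ref{prop.count},
\[
c(W,W)-c(V,V)=c(f^{-1}(C),W)-c(C,V)=0.\qedhere
\]
\end{proof}

\end{document}
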